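\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,setspace}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\onehalfspacing

\title[Convergent sequences without the Tits alternative]{Convergent sequences in discrete groups without the Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Thom, the virtually abelian groups are the only finitely generated groups in which no sequence of non-trivial elements tends to the identity under all homomorphisms to compact groups. We give a short proof, which includes the uniform convergence in unitary representations of each fixed dimension. It needs neither the Tits alternative, nor Jordan's theorem, nor any Lie theory, and free subgroups play no role.
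\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a discrete group with neutral element $e$. In the terminology of \cite{thom}, a sequence $(g_k)_{k \in \N}$ in $G$ is \emph{Bohr convergent to $e$} if each homomorphism from $G$ to a compact Hausdorff group carries it to a sequence with limit $1$. It is \emph{strongly Bohr convergent to $e$} if, in addition, we have in the operator norm
$$\lim_{k \to \infty} \ \sup_{\pi \colon G \to U(n)} \|1-\pi(g_k)\| = 0, \quad \forall n \in \N.$$

This note contains a new proof of the main result of \cite{thom}.

\begin{theorem}[Thom] \label{main}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}
\item Some sequence in $G \setminus \{e\}$ is strongly Bohr convergent to $e$.
\item Some sequence in $G \setminus \{e\}$ is Bohr convergent to $e$.
\item $G$ is not virtually abelian.
\end{enumerate}
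\end{theorem}

For groups without non-abelian free subgroups, the equivalence of (2) and (3) is due to Hern\'andez \cite{her}. Thom obtained (1) for these groups from the Tits alternative \cite{tits}, the structure of compact solvable Lie groups and an extension of Jordan's theorem. He settled the remaining case with an explicit doubly indexed family of iterated commutators in the free group $\F_2$. Words in $\F_2$ that stay uniformly close to the identity are now called \emph{almost laws}, and later work has concentrated on their length and their applications, see \cite{chl,elk,et,yeh}. We are not aware of an earlier proof of Theorem \ref{main} that avoids the Tits alternative.

Our argument also produces almost laws which survive in a prescribed quotient. The case $R=\{e\}$ of the next statement is in \cite{thom}.

\begin{corollary} \label{words}
Let $R$ be a normal subgroup of $\F_2$ such that $\F_2/R$ is not virtually solvable. For all $n \in \N$ and $\varepsilon>0$, some word $w \in \F_2 \setminus R$ satisfies
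$$\|1-w(u,v)\| < \varepsilon, \quad \forall u,v \in U(n).$$
\end{corollary}

We divide the proof of the theorem according to solvability:
1) $G$ is not virtually solvable,
2) $G$ is virtually solvable but not virtually abelian, and
3) $G$ is virtually abelian.
The first two cases start from the same compactness argument (Lemma \ref{cover}). It covers $\Hom(G,U(n))$ by finitely many pieces, each with a subgroup of finite index whose generators stay close to $1$ on that piece. In case 2), treated in Section \ref{solv}, each of these subgroups has abelian image on its piece. In case 1), treated in Section \ref{nsolv}, two steps down the derived series merge two pieces into one. We never have to check that a particular iterated commutator is non-trivial: if all of them were trivial, $G$ would be virtually solvable. This is why no free subgroup is needed.

Several ingredients are old. The commutator estimate \eqref{comm} and Lemma \ref{frob} come from the Bieberbach--Frobenius proof of Jordan's theorem, see \cite{frob} and \cite[\S 36]{cr}, as does the use of the subgroup generated by the elements close to $1$. Similar arguments replace the Tits alternative for subgroups of $U(n)$ of polynomial growth in the work of Shalom--Tao \cite{st} and Breuillard--Green \cite{bg}. The idea of combining elements that are close to $1$ in different representations by taking commutators is Thom's, and Proposition \ref{propsolv} is a special case of a result in \cite[Section 2]{thom}. What we believe to be new is the combination of Lemma \ref{cover} with the derived series in Section \ref{nsolv}.

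Apart from basic algebra and analysis, we quote two results. The first is Schreier's lemma: a subgroup of finite index in a finitely generated group is finitely generated. The second is the Peter--Weyl theorem: the continuous finite-dimensional unitary representations of a compact Hausdorff group separate its points.

Case 3) is classical, compare \cite{glick}. For completeness we include the argument, following \cite{thom}.

\begin{lemma} \label{vab}
Let $G$ be finitely generated and virtually abelian, and let $(g_k)_{k \in \N}$ be a sequence in $G \setminus \{e\}$. Then $\pi(g_k) \not\to 1$ for some finite-dimensional unitary representation $\pi$ of $G$.
\end{lemma}
\begin{proof}
Choose a subgroup $A \cong \Z^d$ of finite index. If infinitely many $g_k$ lie outside $A$, take the permutation representation on $G/A$. Otherwise we may assume that all $g_k$ lie in $A$. Then each function $\chi \mapsto \chi(g_k)$ has mean zero on the torus $\Hom(A,S^1)$. By dominated convergence, there is a character $\chi$ with $\chi(g_k) \not\to 1$. Take $\pi = {\rm Ind}_A^G \chi$, whose restriction to $A$ contains $\chi$.
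\end{proof}

\section{Virtually solvable groups} \label{solv}

This section treats case 2) and sets up the notation for case 1). We write $[u,v]=uvu^{-1}v^{-1}$, and we denote the derived series of a group $H$ by $H', H'', \dots, H^{(j)}, \dots$. For $u \in U(n)$, put $\ell(u) := \|1-u\|$. The function $\ell$ is invariant under conjugation and bounded by $2$. Since $uv-vu = (1-u)(1-v)-(1-v)(1-u)$, we have
\begin{equation} \label{comm}
\ell([u,v]) = \|uv-vu\| \leq 2\, \ell(u)\, \ell(v).
\end{equation}

Fix a finitely generated group $G$, a dimension $n \in \N$ and a number $0<\varepsilon \leq 1/32$. Call $u \in U(n)$ \emph{small} if $\ell(u)<\varepsilon$. The space $X := \Hom(G,U(n))$ is closed in the product $U(n)^G$, and hence compact. For $Y \subset X$, we set
$$S_Y := \{ g \in G \mid \pi(g) \mbox{ is small for all } \pi \in Y\} \quad \mbox{and} \quad G_Y := \langle S_Y \rangle.$$
The set $S_Y$ is invariant under conjugation, so $G_Y$ is normal in $G$. Our goal is to find a non-trivial element of $S_X$ whenever $G$ is not virtually abelian.

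\begin{lemma} \label{cover}
There is a finite cover $X = Y_1 \cup \dots \cup Y_m$ such that each $G_{Y_i}$ has finite index in $G$.
\end{lemma}
\begin{proof}
Let $\pi \in X$ and $H := G_{\{\pi\}}$. If $gH \neq hH$, then $\|\pi(g)-\pi(h)\| = \ell(\pi(g^{-1}h)) \geq \varepsilon$. As $U(n)$ is compact, $H$ has finite index. So $H$ is finitely generated, and therefore it is generated by a finite subset $F$ of $S_{\{\pi\}}$. The set
$$Y := \{\rho \in X \mid \rho(f) \mbox{ is small for all } f \in F\}$$
is an open neighbourhood of $\pi$, and $G_Y$ contains $\langle F \rangle = H$. Finitely many such neighbourhoods cover $X$.
\end{proof}

The next two lemmas are linear algebra.

\begin{lemma}[Frobenius] \label{frob}
Let $u,v \in U(n)$, with $v$ small. If $u$ commutes with $vuv^{-1}$, then $u$ commutes with $v$.
\end{lemma}
\begin{proof}
The commuting unitaries $u$ and $w := vuv^{-1}$ have a common orthonormal basis of eigenvectors. Let $\xi$ be one of them, with $u\xi = \lambda \xi$ and $w\xi = \mu \xi$. Then $v\xi$ is an eigenvector of $w$ with eigenvalue $\lambda$. It is not orthogonal to $\xi$, because $\|v\xi-\xi\|<1$. Hence $\lambda=\mu$, and so $u=w$.
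\end{proof}

\begin{lemma} \label{commute}
Any two small elements of a solvable subgroup $H \subset U(n)$ commute.
\end{lemma}
\begin{proof}
We use induction on the derived length of $H$, starting from the trivial group. Let $u,v \in H$ be small and put $c := [u,v]$. By \eqref{comm}, $c$ and $ucu^{-1}$ are small elements of $H'$, so they commute. By Lemma \ref{frob}, $c$ commutes with $u$. Thus $u$ commutes with $c^{-1}u = vuv^{-1}$, and a second application of Lemma \ref{frob} shows that $u$ commutes with $v$.
\end{proof}

\begin{proposition} \label{propsolv}
If $G$ is virtually solvable but not virtually abelian, then some $g \in G \setminus \{e\}$ lies in the kernel of every $\pi \in X$.
\end{proposition}
\begin{proof}
A subgroup of finite index satisfies the same hypotheses, and representations of $G$ restrict to it. So we may assume that $G$ is solvable. Take the cover from Lemma \ref{cover} and put $N := \bigcap_i G_{Y_i}$. Each $\pi \in X$ lies in some $Y_i$. The group $\pi(G_{Y_i})$ is then solvable and generated by small elements, so it is abelian by Lemma \ref{commute}. Hence $N' \subset \ker \pi$ for all $\pi \in X$. Since $N$ has finite index in $G$, we have $N' \neq \{e\}$.
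\end{proof}

\section{Groups which are not virtually solvable} \label{nsolv}

We turn to case 1), keeping the notation of Section \ref{solv}. It is settled by the following proposition, which holds for every finitely generated group $G$.

\begin{proposition} \label{propquot}
The quotient $G/G_X$ is virtually solvable. In particular, if $G$ is not virtually solvable, then $S_X$ contains a non-trivial element.
\end{proposition}

The proof rests on a lemma which merges two pieces of a cover.

\begin{lemma} \label{merge}
For all $Y,Z \subset X$, we have $(G_Y \cap G_Z)'' \subset G_{Y \cup Z}$.
\end{lemma}
\begin{proof}
If $S,T \subset G$ are invariant under conjugation, then $[\langle S \rangle, \langle T \rangle]$ is generated by the commutators $[s,t]$ with $s \in S$ and $t \in T$. Indeed, these generate a normal subgroup, modulo which $S$ and $T$ commute elementwise. Applying this twice, we see that $[G_Y,G_Z]'$, which contains $(G_Y \cap G_Z)''$, is generated by the elements
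$$g = \big[[s_1,t_1],[s_2,t_2]\big], \quad s_1,s_2 \in S_Y, \quad t_1,t_2 \in S_Z.$$
Let $\pi \in Y \cup Z$. For $i=1,2$, one of $\pi(s_i)$ and $\pi(t_i)$ is small, so \eqref{comm} and the bound $\ell \leq 2$ give $\ell(\pi([s_i,t_i])) < 4\varepsilon$. Using \eqref{comm} again, we get $\ell(\pi(g)) < 32\varepsilon^2 \leq \varepsilon$. Thus $g \in S_{Y \cup Z}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propquot}]
Take the cover from Lemma \ref{cover}. The subgroup $N := \bigcap_i G_{Y_i}$ has finite index in $G$. We claim that
$$N^{(2j-2)} \subset G_{Y_1 \cup \dots \cup Y_j}, \quad 1 \leq j \leq m.$$
This is clear for $j=1$. If it holds for some $j<m$, then $N^{(2j-2)}$ lies in $G_{Y_1 \cup \dots \cup Y_j} \cap G_{Y_{j+1}}$, and Lemma \ref{merge} gives the claim for $j+1$. For $j=m$, the claim says that the image of $N$ in $G/G_X$ is solvable.
\end{proof}

We can now prove the results stated in the Introduction.

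\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (2) implies (3) by Lemma \ref{vab}. Assume (3). For each $k \geq 1$, Proposition \ref{propsolv} or Proposition \ref{propquot}, applied with $n=k$ and $\varepsilon = 1/(32k)$, yields $g_k \neq e$ such that $\ell(\pi(g_k)) < 1/(32k)$ for all $\pi \colon G \to U(k)$. Adding trivial summands, we get the same bound in all dimensions $n \leq k$. This is the required uniform convergence.

Now let $\pi \colon G \to K$ be a homomorphism to a compact group, and let $x$ be a cluster point of $(\pi(g_k))_{k}$. For each continuous representation $\sigma \colon K \to U(n)$, we have $\sigma(\pi(g_k)) \to 1$ and thus $\sigma(x)=1$. By the Peter--Weyl theorem, $x=1$. A sequence in a compact space with a single cluster point converges to it, so $\pi(g_k) \to 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{words}]
We may assume $\varepsilon \leq 1/32$. Take $G = \F_2$, so that $X = U(n) \times U(n)$. If $S_X$ were contained in $R$, then $\F_2/R$ would be a quotient of $G/G_X$, contrary to Proposition \ref{propquot}. Any $w \in S_X \setminus R$ will do.
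\end{proof}

\begin{remark}
Our proof gives no bound on the word length of $g_k$. For explicit sequences in $\F_2$ and rates of convergence, which are not part of Theorem \ref{main}, we refer to \cite{elk,et,thom,yeh}.
\end{remark}

\section{Chu duality}

We end by recalling how Theorem \ref{main} answers a question of Chu \cite{chu}; the deduction is that of \cite{thom}. For a discrete group $G$, put $G^x := \coprod_n \Hom(G,U(n))$. Let $G^{xx}$ be the group of continuous maps $G^x \to \coprod_n U(n)$ that respect dimension, direct sums, tensor products and unitary conjugation, with pointwise multiplication and the compact-open topology. One says that $G$ satisfies \emph{Chu duality} if evaluation ${\rm ev} \colon G \to G^{xx}$ is an isomorphism of topological groups.

\begin{corollary}[Thom]
Chu duality fails for every finitely generated group that is not virtually abelian, and in particular for $\F_2$.
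\end{corollary}
\begin{proof}
Take $(g_k)_{k \in \N}$ as in Theorem \ref{main}(1). A compact subset of $G^x$ involves only finitely many dimensions, so ${\rm ev}(g_k) \to 1$. But $g_k$ does not tend to $e$ in the discrete group $G$, so ${\rm ev}$ is not a homeomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bg} E.~Breuillard and B.~Green, \emph{Approximate groups III: the unitary case}, Turkish J. Math. \textbf{36} (2012), 199--215.

\bibitem{chl} L.~Chen, S.~Hurtado and H.~Lee, \emph{A height gap in $GL_d(\overline{\mathbb Q})$ and almost laws}, Groups Geom. Dyn. \textbf{19} (2025), 899--912.

\bibitem{chu} H.~Chu, \emph{Compactification and duality of topological groups}, Trans. Amer. Math. Soc. \textbf{123} (1966), 310--324.

\bibitem{cr} C.~W.~Curtis and I.~Reiner, \emph{Representation theory of finite groups and associative algebras}, Interscience, New York, 1962.

\bibitem{elk} A.~Elkasapy, \emph{A new construction for the shortest non-trivial element in the lower central series}, arXiv:1610.09725.

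\bibitem{et} A.~Elkasapy and A.~Thom, \emph{On the length of the shortest non-trivial element in the derived and the lower central series}, J. Group Theory \textbf{18} (2015), 793--804.

\bibitem{frob} G.~Frobenius, \emph{\"Uber den von L.~Bieberbach gefundenen Beweis eines Satzes von C.~Jordan}, Sitzungsber. Preuss. Akad. Wiss. (1911), 241--248.

\bibitem{glick} I.~Glicksberg, \emph{Uniform boundedness for groups}, Canad. J. Math. \textbf{14} (1962), 269--276.

\bibitem{her} S.~Hern\'andez, \emph{The Bohr topology of discrete nonabelian groups}, J. Lie Theory \textbf{18} (2008), 733--746.

\bibitem{st} Y.~Shalom and T.~Tao, \emph{A finitary version of Gromov's polynomial growth theorem}, Geom. Funct. Anal. \textbf{20} (2010), 1502--1547.

\bibitem{thom} A.~Thom, \emph{Convergent sequences in discrete groups}, Canad. Math. Bull. \textbf{56} (2013), 424--433; arXiv:1003.4093.

\bibitem{tits} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

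\bibitem{yeh} G.~Yehuda, \emph{Improved almost laws for $SO(3)$}, arXiv:2607.15811.

\end{thebibliography}

\end{document}
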